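# Sharp matrix $A_q$ estimates without convex bodies or reverse Hölder inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Isralowitz, Pott and Rivera-Ríos on $L^p$ estimates with matrix $A_q$ weights, $1\le q<p<\infty$. One Calderón–Zygmund stopping time handles maximal functions, Calderón–Zygmund operators, commutators and maximal rough singular integrals. The only facts imported about these operators are their classical unweighted scalar $L^r$ bounds. For maximal rough singular integrals the proof improves the bound $[W]_{A_q}^2$ to the optimal $[W]_{A_q}$.

## 1. The theorem

### Notation and statement

We write $|\cdot|$ for both the Euclidean norm and the operator norm. For scalar, vector or matrix functions $g$ and cubes $Q\subset\mathbb R^d$, put
$$\langle g\rangle_{r,Q}=|Q|^{-1/r}\|g\|_{L^r(Q)},\qquad \langle g\rangle_Q=\langle g\rangle_{1,Q},\qquad M_rg(x)=\sup_{Q\ni x}\langle g\rangle_{r,Q},\qquad M=M_1 .$$
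The mean of $b$ on $Q$ is $b_Q$, and $y'=y/|y|$.

Let $W:\mathbb R^d\to\mathbb C^{n\times n}$ be locally integrable and a.e. positive definite. Set
$$[W]_{A_1}=\sup_Q\operatorname*{ess\,sup}_{y\in Q}\langle W(\cdot)W^{-1}(y)\rangle_Q,\qquad 
[W]_{A_q}=\sup_Q\frac1{|Q|}\int_Q\langle W^{1/q}(x)W^{-1/q}(\cdot)\rangle_{q',Q}^q\,dx\quad(q>1),$$
$$[W]_{A^{sc}_{q,\infty}}=\sup_{e\ne0}\big[|W^{1/q}e|^q\big]_{A_\infty},\qquad\text{where}\quad [w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w1_Q).$$

Every norm on $\mathbb C^n$ is within a factor $\sqrt n$ of $e\mapsto|Re|$ for some positive definite *reducing matrix* $R$ (see [G]). Let $\mathcal W_{Q,r}$ be a reducing matrix of $e\mapsto\langle W^{1/r}e\rangle_{r,Q}$. The weighted maximal functions are
$$M_{W,p}f(x)=\sup_{Q\ni x}\langle W^{1/p}(x)W^{-1/p}f\rangle_Q,\qquad M'_{W,p}f(x)=\sup_{Q\ni x}\langle \mathcal W_{Q,p}W^{-1/p}f\rangle_Q .$$

Let $T$ be an $L^2$-bounded Calderón–Zygmund operator with Dini-continuous kernel, and let $b\in BMO$. For $\Omega\in L^\infty(\mathbb S^{d-1})$ with mean zero, let
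$$T_{\Omega,\delta}g(x)=\int_{|y|>\delta}\frac{\Omega(y')}{|y|^d}\,g(x-y)\,dy,\qquad T_\Omega^*g=\sup_{\delta>0}|T_{\Omega,\delta}g| .$$
Linear operators act componentwise, and $\|F\|_{L^p(W)}=\|W^{1/p}F\|_p$. Implicit constants depend only on $n$, $d$, $T$ and the exponents.

**Theorem.** *Let $1\le q<p<\infty$, $K=[W]_{A_q}<\infty$ and $\sigma=[W]_{A^{sc}_{q,\infty}}$. Then $1\le\sigma\lesssim K$, and*

(a) $\ \|M_{W,p}f\|_p+\|M'_{W,p}f\|_p\lesssim K^{1/p}\|f\|_p$;

(b) $\ \|T\|_{L^p(W)\to L^p(W)}\lesssim K^{1/p}\sigma^{1/p'}$;

(c) $\ \|[b,T]\|_{L^p(W)\to L^p(W)}\lesssim\|b\|_{BMO}\,K^{1/p}\sigma^{1+1/p'}$;

(d) $\ \big\|\sup_{\delta>0}|W^{1/p}T_{\Omega,\delta}(W^{-1/p}f)|\big\|_p\lesssim\|\Omega\|_\infty K^{1/p}\sigma^{1/p'}\|f\|_p$.

### Previous results

With $\sigma^{1+1/p'}$ in (d), this is Theorems 1 and 2 of Isralowitz, Pott and Rivera-Ríos [IPR]. It extends scalar results of Lerner–Ombrosi–Pérez, Hytönen–Pérez and Ortiz-Caraballo [LOP, HP, OC]. The proof in [IPR] uses:

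- convex body domination of $T$, due to Nazarov, Petermichl, Treil and Volberg [NPTV], and an extension of it to commutators;
- the convex body sparse bound for $T^*_\Omega$ of Di Plinio, Hytönen and Li [DHL];
- the sharp reverse Hölder inequality, and bump estimates whose exponents are tuned to the weight;
- a separate stopping time for $M_{W,p}$.

Muller and Rivera-Ríos [MR] obtained $K^{1/p}\sigma^{1/p'}$ for the non-maximal rough operator, again by convex body domination. Hytönen [H] and, in general, Laukkarinen and Lorist [LL] showed how to pass from scalar sparse bounds to convex body bounds. That route still needs the scalar sparse theorems and the weighted estimates for convex body forms.

For $T^*_\Omega$, the bound in [DHL] has the factor $\sigma^{1+1/p'}$ even when $n=1$. The extra $\sigma$ comes from a sparse constant that blows up as the second exponent tends to 1. Wu's recent stronger sparse bound [Wu] has the same blow-up.

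### What is new

The proof below uses no sparse or convex body domination theorem, no reverse Hölder inequality and no bump condition. No exponent depends on the weight. It has three parts.

1. On each cube we freeze the weight to a constant matrix and stop on the averages of one scalar function. This works in the same way for all the operators.
2. A pointwise Hölder inequality produces $\sigma^{1/p'}$ directly from the definition of $[w]_{A_\infty}$.
3. A short oscillation estimate, Lemma 5, shows that $T^*_\Omega$ has the one property of $T$ that we use. This replaces [DHL]. It also gives the exponent in (d), which to my knowledge is new.

Besides the maximal theorem, Plancherel's theorem, Sobolev embedding and Marcinkiewicz interpolation, we quote three classical facts.

- $T$ and $T^*_\Omega$ are bounded on unweighted $L^r$ for $1<r<\infty$ (see [CZ, DR] for $T_\Omega^*$).
- Cordes' inequality: $|X^aY^a|\le|XY|^a$ for positive definite $X,Y$ and $0\le a\le1$ [B, Theorem IX.2.1].
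- $[w]_{A_\infty}\lesssim[w]_{A_q}$ for scalar weights [HP].

The last fact is needed only for $\sigma\lesssim K$. Indeed, $w=|W^{1/q}e|^q$ satisfies $w(x)/w(y)\le|W^{1/q}(x)W^{-1/q}(y)|^q$, so $[w]_{A_q}\le K$. The bound $\sigma\geq1$ is immediate.

From now on, $\|b\|_{BMO}\le1$ and $\|\Omega\|_\infty\le1$.

## 2. Four lemmas

Let $\mathcal D(Q)$ denote the dyadic subcubes of $Q$. A family $\mathcal S\subset\mathcal D(Q_0)$ is *sparse* if there are disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge|Q|/2$. Then $\sum_{\mathcal S}|Q|<\infty$, so a.e. point lies in only finitely many cubes of $\mathcal S$.

The first lemma is an elementary form of the stopping time of Lerner [L] and Lerner–Lorist–Ombrosi [LLO].

**Lemma 1 (stopping).** *For $Q\in\mathcal D(Q_0)$ let $\Phi_Q,u_Q,H_Q$ be nonnegative functions on $Q$, with $H_Q$ integrable. Suppose that*
$$\Phi_Q\le u_QH_Q\ \text{ a.e. on }Q,\qquad \Phi_Q\le\Phi_P+u_Q\langle H_Q\rangle_P\ \text{ a.e. on each }P\in\mathcal D(Q).\tag{1}$$
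*Then there is a sparse family $\mathcal S\ni Q_0$ such that*
$$\Phi_{Q_0}\le2^{d+1}\sum_{Q\in\mathcal S}u_Q\langle H_Q\rangle_Q1_Q\quad\text{a.e. on }Q_0.\tag{2}$$
*If (1) holds with a maximum in place of the sum, then so does (2).*

*Proof.* Define the children of $Q$ to be the maximal $P\in\mathcal D(Q)$ with $\langle H_Q\rangle_P>2\langle H_Q\rangle_Q$. They cover at most half of $Q$, and maximality gives $\langle H_Q\rangle_P\le2^{d+1}\langle H_Q\rangle_Q$. On the remaining part $E_Q$ of $Q$ we have $H_Q\le2\langle H_Q\rangle_Q$ a.e.

Let $\mathcal S$ consist of $Q_0$ and its descendants. It is sparse. Almost every $x\in Q_0$ lies in a finite chain $Q_0\supset\dots\supset Q_k$ of successive children with $x\in E_{Q_k}$. Apply the second inequality in (1) along the chain, and the first at $Q_k$. ∎

**Lemma 2 (summation).** *Let $\lambda\ge1$.*

(i) *If $[w]_{A_\infty}\le\lambda$ and $1\le m<\infty$, then $\int_Q|b-b_Q|^mw\lesssim\lambda^mw(Q)$ for every cube $Q$.*

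(ii) *Let $\mathcal S$ be sparse, and for $Q\in\mathcal S$ let $c_Q\ge0$ and $[w_Q]_{A_\infty}\le\lambda$. Then, for $j=0,1$,*
$$\Big\|\sum_{Q\in\mathcal S}c_Q\,w_Q^{1/p}\,(1+|b-b_{3Q}|)^j\,1_Q\Big\|_p^p\lesssim\lambda^{p-1+jp}\sum_{Q\in\mathcal S}c_Q^p\,w_Q(3Q).$$

Part (i) is the weighted John–Nirenberg inequality of [HP], which we reprove along the way.

*Proof.* For a sparse family $\mathcal S$ and $Q\in\mathcal S$, put $N_Q=\sum_{P\in\mathcal S,\,P\subseteq Q}1_P$. If $[w]_{A_\infty}\le\lambda$, then
$$\sum_{P\in\mathcal S,\,P\subseteq Q}w(P)\le2\sum_{P\in\mathcal S,\,P\subseteq Q}\int_{E_P}M(w1_Q)\le2\lambda\,w(Q).$$
For an integer $m\ge1$ we have $N_Q^m\le m!\sum1_{P_m}$, summed over chains $P_m\subseteq\dots\subseteq P_1\subseteq Q$ in $\mathcal S$. Using the last display $m$ times gives
$$\int_QN_Q^m\,w\lesssim\lambda^mw(Q).\tag{3}$$
Hölder's inequality extends (3) to real $m\ge1$.

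(i) Apply Lemma 1 on $Q$ with $\Phi_P=H_P=|b-b_P|$ and $u_P=1$. It gives $|b-b_Q|\le2^{d+1}N_Q$ for some sparse family. Now use (3).

(ii) Denote the summands by $a_Q$. For a.e. $x$, the numbers $N_Q(x)$ with $x\in Q\in\mathcal S$ are *distinct* positive integers. So Hölder's inequality gives, pointwise,
$$\Big(\sum_Qa_Q\Big)^p\le\Big(\sum_{k\ge1}(\lambda+k)^{-p'}\Big)^{p-1}\sum_Qa_Q^p(\lambda+N_Q)^p\lesssim\frac1\lambda\sum_Qa_Q^p(\lambda+N_Q)^p .$$
By Cauchy–Schwarz with respect to $w_Q\,dx$, then (3) on $Q$ and (i) on $3Q$,
$$\int a_Q^p(\lambda+N_Q)^p\lesssim\lambda^{p+jp}c_Q^p\,w_Q(3Q).$$
Sum over $Q$. ∎

Now fix exponents $1<r<s<p/q$, and define $t$ by $\frac1t=\frac1s-\frac{q-1}p$. Then $s\le t<p$. The matrix in the next lemma is the one used in [IPR] for the maximal function.

**Lemma 3 (freezing the weight).** *For every cube $Q$ there are an invertible matrix $A_Q$ and a scalar weight $w_Q$ such that*
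$$|W^{1/p}A_Q^{-1}|\le w_Q^{1/p},\qquad w_Q(3Q)\lesssim|Q|,\qquad[w_Q]_{A_\infty}\lesssim\sigma,\tag{4}$$
$$\langle A_QW^{-1/p}f\rangle_{s,3Q}\lesssim K^{1/p}\langle f\rangle_{t,3Q}\quad\text{for all }f.\tag{5}$$

*Proof.* Let $R=\mathcal W_{3Q,q}$. Testing on the standard basis $(e_i)$ shows that $|RB|\approx\langle W^{1/q}B\rangle_{q,3Q}$ for every matrix $B$. Put
$$A_Q=R^{q/p},\qquad w_Q=|W^{1/q}R^{-1}|^q .$$
The first claim in (4) is Cordes' inequality, and the second is the case $B=R^{-1}$. The third holds because $w_Q\approx\sum_i|W^{1/q}R^{-1}e_i|^q$ and $M$ is subadditive.

Next we check that $\langle RW^{-1/q}\rangle_{q',3Q}^q\lesssim K$. For $q=1$, take $B=W^{-1}(y)$. For $q>1$, let $R'$ be a reducing matrix of $e\mapsto\langle W^{-1/q}e\rangle_{q',3Q}$. Since $|XY|=|YX|$ for Hermitian $X,Y$,
$$\langle RW^{-1/q}\rangle_{q',3Q}^q\approx|RR'|^q\approx\langle W^{1/q}R'\rangle_{q,3Q}^q\approx\frac1{|3Q|}\int_{3Q}\langle W^{1/q}(x)W^{-1/q}\rangle_{q',3Q}^q\,dx\le K .$$
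Cordes' inequality also gives $|A_QW^{-1/p}|\le|RW^{-1/q}|^{q/p}$. Hence $\langle A_QW^{-1/p}\rangle_{p/(q-1),3Q}\lesssim K^{1/p}$, where the exponent is $\infty$ if $q=1$. Hölder's inequality gives (5). ∎

The last lemma involves no weights.

**Lemma 4 (majorant).** *Let $Ug=|Tg|$ or $Ug=T^*_\Omega g$. For every compactly supported $g\in L^r(\mathbb R^d;\mathbb C^n)$ there is a function $Hg\ge Ug$ such that $\|Hg\|_r\lesssim\|g\|_r$ and, for every cube $P$,*
$$U(g1_{(3P)^c})\le\langle Hg\rangle_P\quad\text{a.e. on }P .$$

By adding the majorants of the components, we may assume that $g$ is scalar. The case of $T^*_\Omega$ is proved in Section 4.

*Proof for $T$.* For a.e. $x,z\in P$, the size and Dini conditions on the kernel, summed over dyadic annuli, show that the values of $T(g1_{(3P)^c})$ at $x$ and $z$ differ by at most $CMg(z)$. Thus
$$|T(g1_{(3P)^c})(x)|\le|Tg(z)|+|T(g1_{3P})(z)|+CMg(z).$$
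Average over $z\in P$. Fix $1<\rho<r$. Boundedness on $L^\rho$ gives $\langle T(g1_{3P})\rangle_P\lesssim\langle g\rangle_{\rho,3P}\le\inf_PM_\rho g$. So $Hg=|Tg|+CM_\rho g$ works. ∎

## 3. Proof of the theorem

By Fatou's lemma in (a) and (d), and density in (b) and (c), we may assume that $f\in L^p$ has compact support. Put
$$F=W^{-1/p}f,\qquad G_Q=A_QF1_{3Q}.$$
By (5), $F\in L^s$. Hence $F,bF\in L^r$, and all the operators below are defined.

**The operator $M'_{W,p}$.** By (4), $|\mathcal W_{Q,p}A_Q^{-1}|\approx\langle W^{1/p}A_Q^{-1}\rangle_{p,Q}\lesssim1$. So (5) gives $M'_{W,p}f\lesssim K^{1/p}M_tf$, which suffices because $t<p$.

**The other operators.** Take any cube $Q_0\supset\operatorname{supp}f$. We apply Lemma 1 with the following data, where $\beta_Q=b-b_{3Q}$.

| | $\Phi_Q(x)$ | $u_Q$ | $H_Q$ |
|---|---|---|---|
| (a) | $\sup_{L\ni x}\langle W^{1/p}(x)F1_{3Q}\rangle_L$ | $w_Q^{1/p}$ | $3^dMG_Q$ |
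| (b) | $\lvert W^{1/p}(x)\,T(F1_{3Q})(x)\rvert$ | $w_Q^{1/p}$ | $HG_Q$ |
| (c) | $\lvert W^{1/p}(x)\,[b,T]\,(F1_{3Q})(x)\rvert$ | $w_Q^{1/p}(1+\lvert\beta_Q\rvert)$ | $HG_Q+H(\beta_QG_Q)$ |
| (d) | $\sup_\delta\lvert W^{1/p}(x)\,T_{\Omega,\delta}(F1_{3Q})(x)\rvert$ | $w_Q^{1/p}$ | $HG_Q$ |

In each case $\Phi_{Q_0}$ is the function to be estimated, restricted to $Q_0$.

*Verification of (1).* For $P\in\mathcal D(Q)$ we have $3P\subset3Q$, so
$$F1_{3Q}=A_Q^{-1}G_Q=F1_{3P}+A_Q^{-1}G_Q1_{(3P)^c}.$$
Constant matrices commute with $T$, $[b,T]$ and $T_{\Omega,\delta}$, and $|W^{1/p}A_Q^{-1}|\le w_Q^{1/p}$. So in cases (b) and (d), condition (1) follows from Lemma 4. In case (c), use in addition
$$|[b,T]g|=|\beta_QTg-T(\beta_Qg)|\le(1+|\beta_Q|)\big(|Tg|+|T(\beta_Qg)|\big).$$

In case (a), the average over a cube $L\ni x$ is at most $u_Q(x)\langle G_Q\rangle_L$, which gives the first inequality in (1). Now let $x\in P$. If $|L|\le|P|$, then $L\subset3P$ and the average is at most $\Phi_P(x)$. Otherwise $P\subset3L$, and $\langle G_Q\rangle_L\le3^d\inf_PMG_Q$. So (1) holds with a maximum.

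*Summation.* Let $\mathcal S$ be the resulting sparse family, and put $c_Q=\langle H_Q\rangle_Q$. In all four cases,
$$c_Q\le|Q|^{-1/r}\|H_Q\|_r\lesssim\langle G_Q\rangle_{s,3Q}\lesssim K^{1/p}\inf_QM_tf .$$
The last step is (5). In case (c) the middle step uses $\langle\beta_QG_Q\rangle_{r,3Q}\lesssim\langle G_Q\rangle_{s,3Q}$, which follows from Hölder's inequality and Lemma 2(i) with $w=1$. By (4) and sparseness,
$$\sum_{Q\in\mathcal S}c_Q^p\,w_Q(3Q)\lesssim K\sum_{Q\in\mathcal S}\int_{E_Q}(M_tf)^p\lesssim K\|f\|_p^p.\tag{6}$$

In case (a), the maximum form of (2) gives $\Phi_{Q_0}^p\lesssim\sum_Qc_Q^pw_Q1_Q$. By (6), $\int_{Q_0}\Phi_{Q_0}^p\lesssim K\|f\|_p^p$.

In the other cases, combine (2), Lemma 2(ii) with $\lambda=C\sigma$, and (6):
$$\int_{Q_0}\Phi_{Q_0}^p\lesssim\sigma^{p-1+jp}K\|f\|_p^p ,$$
with $j=0$ in (b) and (d), and $j=1$ in (c). Take $p$-th roots and let $Q_0$ increase to $\mathbb R^d$. ∎

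## 4. Lemma 4 for rough kernels

Choose $0\le\psi\in C_c^\infty(\frac12,2)$ with $\sum_{k\in\mathbb Z}\psi(2^{-k}\tau)=1$ for $\tau>0$. Put
$$\kappa_k(y)=\Omega(y')|y|^{-d}\psi(2^{-k}|y|),\qquad S_kg=\kappa_k*g .$$
For $0<\eta\le1$ define
$$D_\eta g(x)=\sup_{k\in\mathbb Z}\ \sup_{|h|\le\eta2^k}|S_kg(x+h)-S_kg(x)| .$$

**Lemma 5.** *There is $\gamma=\gamma(d,r)>0$ such that $\|D_\eta g\|_r\lesssim\eta^\gamma\|g\|_r$.*

For each direction $\theta$ we split off the frequencies nearly orthogonal to $\theta$. They are small on average over $\theta$, and on the other frequencies we can integrate by parts radially. This splitting is the idea behind Seeger's microlocal decomposition [S] and the velocity averaging lemmas [GLPS].

*Proof.* The operator $D_\eta$ is sublinear and $D_\eta g\lesssim Mg$. By interpolation and density, it suffices to treat $r=2$, $\eta\le\frac14$ and $\hat g\in C_c^\infty(\mathbb R^d\setminus\{0\})$.

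Let $\varepsilon=\eta^{1/(d+2)}$. For $\theta\in\mathbb R^d$ define a function $g_\theta$ and a vector field $v_\theta$ by
$$\widehat{g_\theta}(\xi)=\frac{\varepsilon}{\varepsilon+i\theta\cdot\xi'}\,\hat g(\xi),\qquad\widehat{v_\theta}(\xi)=\frac{i\xi'}{\varepsilon}\,\widehat{g_\theta}(\xi).$$
Comparing Fourier transforms shows that
$$\nabla(g-g_\theta)=(\theta\cdot\nabla)v_\theta.\tag{7}$$

Put $\Gamma=\sup_{|\theta|\le1}(|v_\theta|+|\nabla_\theta g_\theta|)$. The $\theta$-derivatives of order $\ell$ of the multiplier of $g_\theta$ are $O(\varepsilon^{-\ell})$. At each $x$ apply the Sobolev inequality
$$\sup_{|\theta|\le1}|\phi|^2\lesssim\sum_{|\alpha|\le d}\int_{|\theta|\le1}|\partial^\alpha\phi|^2\,d\theta,$$
then integrate in $x$ and use Plancherel's theorem. This gives
$$\|\Gamma\|_2\lesssim\varepsilon^{-d-1}\|g\|_2.\tag{8}$$

For $|\theta|=1$ let $M^\theta u(x)=\sup_{a>0}\frac1a\int_0^a|u(x-\tau\theta)|\,d\tau$. By the one-dimensional maximal theorem, $M^\theta$ is bounded on $L^2$ uniformly in $\theta$. We claim that
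$$D_\eta g\lesssim\eta\,M\Gamma+\int_{\mathbb S^{d-1}}M^\theta g_\theta\,d\theta.\tag{9}$$
The multipliers are homogeneous of degree zero, so by dilation it suffices to bound the terms with $k=0$ and $|h|\le\eta$. Write $S_0g=I+J$, where
$$I(x)=\int\kappa_0(y)\,g_{y'}(x-y)\,dy,\qquad J(x)=\int_{\mathbb S^{d-1}}\Omega(\theta)\int_0^\infty(g-g_\theta)(x-\tau\theta)\,\frac{\psi(\tau)}\tau\,d\tau\,d\theta .$$

By (7) and integration by parts in $\tau$,
$$\nabla J(z)=\int_{\mathbb S^{d-1}}\Omega(\theta)\int_0^\infty v_\theta(z-\tau\theta)\,\frac{d}{d\tau}\Big(\frac{\psi(\tau)}\tau\Big)\,d\tau\,d\theta .$$
Thus $|\nabla J(z)|\lesssim\int_{|y|\le2}\Gamma(z-y)\,dy\lesssim M\Gamma(x)$ whenever $|z-x|\le1$. It follows that $|J(x+h)-J(x)|\lesssim\eta\,M\Gamma(x)$.

Next, $I(x+h)=\int\kappa_0(y+h)\,g_{(y+h)'}(x-y)\,dy$. On the support of the integrand, $\frac14\le|y|\le3$ and $|(y+h)'-y'|\le8\eta$. The mean value inequality in $\theta$ gives
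$$|I(x+h)|\lesssim\int_{\frac14\le|y|\le3}\big(|g_{y'}(x-y)|+\eta\,\Gamma(x-y)\big)\,dy\lesssim\int_{\mathbb S^{d-1}}M^\theta g_\theta(x)\,d\theta+\eta\,M\Gamma(x).$$
This includes $h=0$, so (9) is proved.

By (8), the first term in (9) has $L^2$ norm $\lesssim\varepsilon\|g\|_2$. By Plancherel's theorem and rotation invariance, the squared norm of the second is at most a constant times
$$\int_{\mathbb S^{d-1}}\|g_\theta\|_2^2\,d\theta=\|g\|_2^2\int_{\mathbb S^{d-1}}\frac{\varepsilon^2}{\varepsilon^2+\theta_1^2}\,d\theta\lesssim\varepsilon\|g\|_2^2 .$$
(For $d=1$, $d\theta$ is counting measure.) Hence $\|D_\eta g\|_2\lesssim\eta^{1/(2d+4)}\|g\|_2$. ∎

*Proof of Lemma 4 for $T^*_\Omega$.* Let $x,z\in P$ and $\delta>0$. Choose the integer $l$ with $2^{l-1}<\operatorname{diam}P\le2^l$, and let $m\ge l$ be the least integer with $2^m\ge\delta$. Then
$$\Big|T_{\Omega,\delta}(g1_{(3P)^c})(x)-\sum_{k\ge m}S_kg(x)\Big|+\Big|T_{\Omega,2^m}g(z)-\sum_{k\ge m}S_kg(z)\Big|\lesssim Mg(z).$$
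Indeed, in each difference both kernels vanish at distances below $c_d2^m$, and they agree at distances above $2^{m+1}$. So each difference is $\lesssim2^{-md}\int_{|y-z|\le2^{m+2}}|g(y)|\,dy$.

Since $|x-z|\le2^l$, we also have $|S_kg(x)-S_kg(z)|\le D_{2^{l-k}}g(z)$ for $k\ge l$. Summing over $k\ge m$ and taking the supremum over $\delta$, we get
$$T^*_\Omega(g1_{(3P)^c})(x)\le T^*_\Omega g(z)+CMg(z)+\sum_{i\ge0}D_{2^{-i}}g(z)=:Hg(z).$$
Average over $z\in P$. Clearly $Hg\ge T^*_\Omega g$, and Lemma 5 gives $\|Hg\|_r\lesssim\|g\|_r$. ∎

This completes the proof of the theorem.

**Remark (optimality in (d)).** Since $\sigma\lesssim K$, the bound in (d) is at most linear in $K$. No smaller power is possible. Take $d=n=1$, $\Omega=\operatorname{sgn}$, $W=|x|^{\varepsilon-1}$ with $0<\varepsilon<1$, and $F=1_{[0,1]}$. Then $K\le[W]_{A_1}\lesssim1/\varepsilon$ and $\|F\|_{L^p(W)}^p=1/\varepsilon$. On $(-1,0)$ we have $T^*_\Omega F(x)\ge\log(1/|x|)$, so $\|T^*_\Omega F\|_{L^p(W)}^p\gtrsim\varepsilon^{-p-1}$. The operator norm is therefore $\gtrsim1/\varepsilon$.
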